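# A short proof of Roy's effective Lindemann–Weierstrass theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Roy's explicit measure of algebraic independence for exponentials of algebraic numbers, with better constants. The proof consists of one lemma on residues and one determinant. It uses only linear algebra, the residue theorem, and the fact that a nonzero algebraic integer has norm at least 1 in absolute value.

## 1. Introduction

Let $\alpha_1,\dots,\alpha_t\in\mathbb C$ be algebraic numbers that are linearly independent over $\mathbb Q$. Let $d$ be the degree of $K=\mathbb Q(\alpha_1,\dots,\alpha_t)$, and let $\mathcal O_K$ be its ring of integers. Let $c$ bound the absolute values of all conjugates of the $\alpha_i$, and let $q$ be a positive integer with $q\alpha_i\in\mathcal O_K$ for all $i$. Put
$$\xi=(e^{\alpha_1},\dots,e^{\alpha_t}).$$
Let $D,H$ be positive integers. Let $P\in\mathbb Z[X_1,\dots,X_t]$ be a nonzero polynomial of total degree at most $D$, with coefficients of absolute value at most $H$.

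Roy's theorem [Ro, Théorème 1.1] is the inequality
$$|P(\xi)|\ \ge\ H^{-3dS^t}\exp\big(-(cqS)^{18S^t}\big),\qquad S=6dt\,(t!)\,D. \tag{1}$$

**A tacit normalization.** Inequality (1) needs $c$ not to be extremely small. For $t=d=D=H=1$, $\alpha_1=c=1/q$ and $P=X_1-1$, it reads $e^{1/q}-1\ge\exp(-6^{108})$, which is false for large $q$. Roy's proof implicitly uses $cS\ge1$: his Lemme 6.1 bounds a product of at most $a$ factors, each at most $cS$, by $(cS)^a$. The condition $cS\ge1$ is automatic if one takes $c\ge1$. Our theorem needs no such condition.

### Results

Write $\mathbb N=\{0,1,2,\dots\}$ and put
$$L=2dtD,\qquad \Omega=\{m\in\mathbb N^t: m_1+\dots+m_t<L\},$$
$$N=\#\Omega,\qquad J=\#\{m-l: m,l\in\Omega\},\qquad C=(3cqL)^J .$$

**Theorem 1.** *We have*
$$|P(\xi)|\ >\ q^{-N}H^{-3dN}\exp(-C^7).$$

**Corollary 2.** *Put $W=(cqS)^{S^t}$.*

1. *If $cS\ge1$, then (1) holds, even with $8$ in place of $18$.*
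2. *For arbitrary $c$, inequality (1) holds whenever $\log q\le W^{17}$.*
3. *If $\log q\ge 2W^{18}$, then (1) fails for $P=X_1-1$ and $H=1$.*

Part 1 is Roy's theorem at full strength. Parts 2 and 3 show how far the normalization can be relaxed. In Section 4 we also obtain Roy's more general Théorème 6.3, on polynomials with coefficients in $K$. We show there that $N\le(9dD)^t$ and $J\le(28dD)^t$.

### Earlier work

The accounts of [Ne], [Ab] and [Se] below follow Roy's paper.

Mahler [Ma] proved $|P(\xi)|\ge H^{-\kappa D^t}$ for $H\ge H_0$, with $\kappa$ and $H_0$ unspecified. He used Hermite's Padé approximants. Nesterenko [Ne] made $\kappa$ explicit and obtained $\log\log H_0=O(D^{2t}\log(D+1))$. Inequality (1) corresponds to the smaller order $D^t\log(D+1)$. I know of three earlier proofs that reach this order.

- **Ably** [Ab] uses algebraic independence methods and Philippon's zero estimate. His bound amounts to taking $S$ of order $d^t2^{4t^2}D$.
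- **Sert** [Se] proves a linear independence measure by Laurent's interpolation determinants and then specializes it. His bound is the best of the three and amounts to taking $S$ of order $dtD$.
- **Roy** [Ro] gives a proof designed to be simple. It uses an interpolation construction, a zero lemma, the multivariate resultant, a bound for its length drawn from Philippon's elimination theory, and the Brownawell–Masser construction of a complete intersection.

For $t=1$, Fischler and Rivoal [FR] make Mahler's method explicit, quoting the properties of the approximants from the literature. Their exponent of $H$ is sharper than ours for large $H$. Their constant factor has the form $\exp(-\exp(\kappa d^2D^2))$ [FR, §3.2(b)], which does not give (1). Adamczewski and Faverjon [AF] have recently streamlined the general Siegel–Shidlovskii method. They take Siegel's construction and Shidlovskii's lemma as given, and their measure is stated with unspecified constants.

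### What is new

The contribution is a short, self-contained proof of (1), together with the sharper and unconditional Theorem 1. It needs no zero estimate, resultant, algebraic geometry, Siegel lemma or interpolation determinant.

The framework is classical. The residues we use are values of Hermite's approximants [He], as in [Ma]. Completing the multiples of $P$ to a nonzero determinant is Siegel's idea [Si], also used in [Ma] and [FR]. The common denominator, a product over a set of differences, is modelled on [Ro, §6].

We simplify the classical argument in two places.

- **Nonvanishing.** The usual proof treats the approximants as functions and computes their determinant from degrees and orders of vanishing. Here we cancel poles one at a time until only the monomials remain. This takes two identities, one of which is Hermite's integration by parts.
- **Constants.** Every estimate holds for all values $n\ge1$ of the single auxiliary parameter. The choice of $n$ then needs only $x^j/j!\le e^x$, with no case distinction on the size of $H$.

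## 2. A basis of polynomials that are small at $\xi$

The *size* of an element of $K$ is the largest absolute value of its conjugates. Since $q\alpha_1$ is a nonzero algebraic integer, $cq\ge1$. The definitions then give
$$2d\le L\le N\le J,\qquad C\ge 6^N,\qquad C\ge 3cL. \tag{2}$$

For $m\in\Omega$ put $b_m=q(m_1\alpha_1+\dots+m_t\alpha_t)$. These are $N$ distinct elements of $\mathcal O_K$ of size at most $cqL$, and $e^{b_m/q}=\xi^m$. Let $E$ be the *set* of nonzero differences $b_m-b_l$. It has $J-1$ elements, each of size at most $2cqL$.

Let $\mathcal P$ be the space of polynomials in $\mathbb C[X_1,\dots,X_t]$ of degree less than $L$. It has basis $(X^m)_{m\in\Omega}$. To a rational function $f(z)$ attach the polynomial
$$[f]=\sum_{m\in\Omega}X^m\operatorname*{Res}_{w=0}\Big(e^{w/q}f(b_m+w)\Big)\in\mathcal P .$$
The map $f\mapsto[f]$ is linear, and
$$\Big[\frac1{z-b_k}\Big]=X^k,\qquad [f]=-q\,[f'],\qquad [f](\xi)=\sum_{m\in\Omega}\operatorname*{Res}_{z=b_m}e^{z/q}f(z). \tag{3}$$
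The middle identity holds because the derivative of $e^{w/q}f(b_m+w)$ has residue zero.

Put $Q(z)=\prod_{m\in\Omega}(z-b_m)$, and put $Y_n=n!\,q^n$ for $n\ge0$.

**Lemma 3.** *Let $n\ge1$, and define*
$$R_k=\Big[\frac1{(z-b_k)\,Q^n}\Big]\quad(k\in\Omega),\qquad T=Y_n\prod_{\delta\in E}\delta^{2n},\qquad B=Y_nC^{2n}.$$

*(i) The polynomials $R_k$ span $\mathcal P$.*

*(ii) $|R_k(\xi)|\le e^{cL}\,Y_n^{-N}$ for every $k$.*

*(iii) The number $T$ and the coefficients of every $TR_k$ lie in $\mathcal O_K$ and have size at most $B$.*

*Proof.* (i) Let $f=\prod_m(z-b_m)^{-\nu_m}$ with integers $\nu_m$. Let $V(f)$ be the span of the polynomials $[f/(z-b_k)]$, $k\in\Omega$. By (3),
$$[f]=-q[f']=q\sum_k\nu_k\Big[\frac f{z-b_k}\Big]\in V(f).$$
Hence, for all $m,k\in\Omega$,
$$\Big[\frac{(z-b_m)f}{z-b_k}\Big]=[f]+(b_k-b_m)\Big[\frac f{z-b_k}\Big]\in V(f).$$
Thus $V(f)\supseteq V((z-b_m)f)$. Cancelling the factors of $Q^{-n}$ one at a time gives $V(Q^{-n})\supseteq V(1)$, and $V(1)=\mathcal P$ by (3).

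(ii) Put $u=Nn$. For $|z|>cqL$, the function $1/((z-b_k)Q^n)$ is a product of $u+1$ geometric series $1/(z-b_m)=\sum_{i\ge0} b_m^iz^{-i-1}$. It therefore equals
$$\sum_{j\ge0}h_jz^{-u-j-1},\qquad\text{with}\quad |h_j|\le\binom{u+j}{j}(cqL)^j .$$
Multiply by $e^{z/q}$ and integrate over a large circle. By (3) and the residue theorem,
$$|R_k(\xi)|=\Big|\sum_{j\ge0}\frac{h_j}{q^{u+j}(u+j)!}\Big|\le\frac1{q^u\,u!}\sum_{j\ge0}\frac{(cL)^j}{j!}=\frac{e^{cL}}{q^u\,u!}.$$
Finally $q^uu!\ge Y_n^N$, because $(Nn)!\ge(n!)^N$.

(iii) Write $(z-b_k)Q^n=\prod_l(z-b_l)^{\nu_l}$, so that $\nu_k=n+1$ and all other $\nu_l$ equal $n$. Fix $m\in\Omega$. The coefficient of $X^m$ in $R_k$ is the coefficient of $w^{\nu_m-1}$ in
$$e^{w/q}\prod_{l\ne m}(b_m-b_l+w)^{-\nu_l}.$$
This function is the product of $\sum_j w^j/Y_j$ and of $u+1-\nu_m$ geometric series $1/(\delta+w)=\sum_i(-w)^i\delta^{-i-1}$. Multiplying out, we find that the coefficient is a sum of $\binom{u}{\nu_m-1}\le2^{u}$ terms of the form
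$$\pm\frac1{Y_j}\prod_{l\ne m}(b_m-b_l)^{-a_l},\qquad 0\le j\le n,\qquad 0\le a_l\le\nu_l+\nu_m-1\le2n .$$

Since $m$ is fixed, the numbers $b_m-b_l$ are *distinct* elements of $E$. So $T$ times such a term is a rational integer of absolute value at most $Y_n$, multiplied by at most $2nJ$ elements of $E$. The same is true of $T$ itself. All the numbers in (iii) therefore lie in $\mathcal O_K$. As $2cqL\ge1$ and $2^N\le(3/2)^{2J}$, their size is at most
$$2^{Nn}\,Y_n\,(2cqL)^{2nJ}\le Y_n(3cqL)^{2nJ}=B. \qquad\blacksquare$$

## 3. Proof of Theorem 1 and Corollary 2

Put $\rho=|P(\xi)|/H$. We do not assume that $\rho\ne0$.

**The multiples of $P$.** The polynomials $X^mP$ with $m_1+\dots+m_t<L-D$ are linearly independent elements of $\mathcal P$. Their number is $M=\binom{L-D+t-1}{t}$, while $N=\binom{L+t-1}{t}$. Hence
$$\frac MN=\prod_{i=0}^{t-1}\Big(1-\frac D{L+i}\Big)\ge1-\frac{tD}L=1-\frac1{2d},$$
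that is, $d(N-M)\le N/2$.

**The determinant.** Let $n\ge1$. By Lemma 3(i), we can complete these $M$ polynomials to a basis of $\mathcal P$ with $N-M$ of the polynomials $TR_k$. Form the matrix whose rows are the coefficient vectors of this basis, and let $\Delta$ be its determinant. By Lemma 3(iii), $\Delta$ is a nonzero element of $\mathcal O_K$, and every embedding $\sigma:K\to\mathbb C$ satisfies
$$|\sigma(\Delta)|\le N!\,H^MB^{N-M}. \tag{4}$$

For each $m\ne0$, add $\xi^m$ times the column of $X^m$ to the column of the monomial $1$. This leaves $\Delta$ unchanged, and that column now lists the values of the basis polynomials at $\xi$. These values satisfy
$$|\xi^mP(\xi)|\le H\,e^{cL}\rho,\qquad |TR_k(\xi)|\le B\,e^{cL}\,Y_n^{-N},$$
the second by Lemma 3(ii) and (iii). Therefore
$$|\Delta|\le N!\,H^MB^{N-M}\,e^{cL}\max(\rho,\,Y_n^{-N}). \tag{5}$$

Multiply (5) by the bounds (4) for the other $d-1$ embeddings. The norm of $\Delta$ is a nonzero rational integer and $d(N-M)\le N/2$, so
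$$1\le (NH)^{dN}B^{N/2}\,e^{cL}\max(\rho,\,Y_n^{-N}).$$
Put $G=(NH)^de^{cL/N}\ge1$ and take $N$-th roots. For every $n\ge1$ we obtain
$$1\le G\,C^n\,Y_n^{1/2}\max(\rho^{1/N},\,Y_n^{-1}). \tag{6}$$

**The choice of $n$.** Let $n\ge0$ be the least integer with $Y_n^{1/2}>GC^n$. It exists because $Y_n\ge n!$, and $n\ge1$ because $Y_0=1\le G$. If $\rho^{1/N}\le Y_n^{-1}$, the right side of (6) would be less than $1$. Hence
$$\rho>Y_n^{-N}.$$

Put $j=n-1$. Minimality gives $Y_j^{1/2}\le GC^j$. Since $n\le2^j$ and $Y_j\ge j!$,
$$Y_n=nq\,\frac{Y_j^{3/2}}{Y_j^{1/2}}\le 2^jq\,\frac{G^3C^{3j}}{\sqrt{j!}}=qG^3\Big(\frac{(4C^6)^j}{j!}\Big)^{1/2}\le qG^3e^{2C^6}.$$
Consequently
$$\rho>q^{-N}H^{-3dN}\exp\big(-3dN\log N-3cL-2NC^6\big).$$
By (2), each of $3dN\log N$ and $3cL$ is at most $C^6$, and $2N+2\le C$. Thus
$$\rho>q^{-N}H^{-3dN}\exp(-C^7). \tag{7}$$
Since $|P(\xi)|\ge\rho$, Theorem 1 follows. $\blacksquare$

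**Proof of Corollary 2.** A difference of two points of $\Omega$ has all its coordinates strictly between $-L$ and $L$. Also $3L\le S$. Hence
$$N\le J\le(2L)^t\le S^t,\qquad N+1\le C\le W.$$
Theorem 1 now gives
$$|P(\xi)|>H^{-3dS^t}\exp(-N\log q-W^7).$$

If $cS\ge1$, then $\log q\le cqS\le W$, so $N\log q+W^7\le(N+1)W^7\le W^8$. This proves part 1.

If $\log q\le W^{17}$, then $N\log q+W^7\le(N+1)W^{17}\le W^{18}$. This proves part 2.

If $\log q\ge2W^{18}$, then $c\le W/q<\frac12\exp(-W^{18})$. Hence $|e^{\alpha_1}-1|\le2c<\exp(-W^{18})$, which proves part 3. $\blacksquare$

## 4. Complements

### Algebraic coefficients

Let $P\in K[X_1,\dots,X_t]$ be nonzero of degree at most $D$. Write $\|P\|$ for the largest absolute value of its coefficients, and $\mathfrak a$ for the fractional ideal they generate. The absolute Weil height $H(P)\ge1$ is defined by
$$H(P)^d=\operatorname{Norm}(\mathfrak a)^{-1}\prod_\sigma\|P^\sigma\| .$$

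**Theorem 4.** *We have*
$$|P(\xi)|/\|P\|>q^{-N}H(P)^{-3dN}\exp(-C^7).$$

*Proof.* Put $\rho=|P(\xi)|/\|P\|$ and form $\Delta$ as in Section 3. It is a nonzero element of $\mathfrak a^M$, so its norm has absolute value at least $\operatorname{Norm}(\mathfrak a)^M$. The bound (4) holds with $\|P^\sigma\|$ in place of $H$, and (5) holds with $\|P\|$ in place of $H$. Multiplying these bounds and dividing by $\operatorname{Norm}(\mathfrak a)^M$ gives (6) with $H=H(P)$. The deduction of (7) from (6) is unchanged. $\blacksquare$

By the computation in the proof of Corollary 2, Theorem 4 contains [Ro, Théorème 6.3], under the same normalization of $c$. One passes from Roy's homogeneous polynomials to ours by setting $X_0=1$.

### The size of the exponents

Since $t!\ge(t/e)^t$,
$$N\le\frac{(L+t)^t}{t!}\le\big(e(2dD+1)\big)^t\le(9dD)^t .$$
A difference $r$ of two points of $\Omega$ satisfies $|r_1|+\dots+|r_t|\le2L$. Hence
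$$J\le2^t\binom{2L+t}{t}\le\big(2e(4dD+1)\big)^t\le(28dD)^t .$$
For $P$ as in Theorem 1 we therefore have
$$|P(\xi)|>\big(qH^{3d}\big)^{-(9dD)^t}\exp\Big(-(6cq\,dtD)^{7(28dD)^t}\Big).$$
Both occurrences of $S^t=(6dt\,(t!)\,D)^t$ in (1) are thus replaced by $t$-th powers of absolute multiples of $dD$.
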